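\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\lgr}{\langle\gamma\rangle}

\begin{document}
\title[A short proof of integral Riemann-Roch formulae]{A short proof of the
integral Riemann-Roch formulae for cyclic subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akita and Kawazumi proved that the Riemann-Roch relations between
Morita-Mumford classes and Newton classes, with denominators cleared, hold in
the integral cohomology of every cyclic subgroup of a mapping class group.
We give a short proof, which cancels the pole in the Eichler trace formula and
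then differentiates. No congruence of Voronoi or Kummer type is used.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma_g$ be the mapping class group of a closed oriented surface of genus
$g\geq 2$. Its integral cohomology contains the Morita-Mumford classes $e_m$ and
the Newton classes $s_m$ of the Hodge bundle, both of degree $2m$ (see Section
\ref{sec-def}). Mumford \cite{mumford} and Morita \cite{morita} showed that
\[
s_{2k-1}=\frac{B_{2k}}{2k}e_{2k-1}\in H^{4k-2}(\Gamma_g;\Q),
\]
where $B_{2k}$ is a Bernoulli number. Write $B_{2k}/2k=N_{2k}'/D_{2k}'$ in lowest
terms. Akita \cite{nilpotency} proposed the following.

\begin{conj}[Akita]
For $g\geq 2$ and $k\geq 1$, the classes $N_{2k}'e_{2k-1}$ and $D_{2k}'s_{2k-1}$
are equal in $H^{4k-2}(\Gamma_g;\Z)$.
\end{conj}

Madsen \cite{madsen} showed that the conjecture is false in general. He proved
a substitute, with modified classes in place of $e_{2k-1}$ and an extra factor
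$2$. A mod $p$ version is studied in \cite{modp}. On cyclic subgroups the
conjecture holds as stated, and our aim is a simpler proof of this fact.

\begin{thm}[Akita and Kawazumi \cite{AK}]\label{thm-main}
For $\gamma\in\Gamma_g$, let $e_m(\gamma)$ and $s_m(\gamma)$ denote the
restrictions of $e_m$ and $s_m$ to $\lgr$. Then, for every $k\geq 1$,
\[
N_{2k}'e_{2k-1}(\gamma)=D_{2k}'s_{2k-1}(\gamma)\in H^{4k-2}(\lgr;\Z).
\]
\end{thm}

The only earlier proof known to us is that of \cite{AK}. It computes the
multiplicity of each character of $\lgr$ in the space of holomorphic $1$-forms,
which leads to power sums weighted by integer parts. These are evaluated by
quoting Porubsk\'y's refinement of Voronoi's congruence and then generalizing it.

We do not compute the multiplicities. For a cyclic $p$-group, the Eichler trace
formula gives the character of the holomorphic $1$-forms as a rational function
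with main term
\[
P(t)=\sum_i\frac{d_i}{t^{a_i}-1},
\]
where the $d_i$ are the lengths of the non-free orbits and the $a_i$ are their
rotation numbers. The $a_i$ are only residue classes, and the point is to lift
them to integers so that $P$ has \emph{no pole at $t=1$}. One can then apply
$(t\,d/dt)^{2k-1}$ at $t=1$. The character gives $s_{2k-1}$, the function $P$
gives $(B_{2k}/2k)e_{2k-1}$, and the binomial theorem shows that the error is
killed by $12$. Apart from their definition, all we need about Bernoulli numbers
is that $12$ divides $D_{2k}'$.

The reduction to $p$-groups and the geometric input are as in \cite{AK}, with
the trace formula replacing the multiplicity formula quoted there. The fixed
point formula for $e_m$ is due to Kawazumi and Uemura \cite{KU} (see also
\cite{AKU}); we include a proof. Randal-Williams \cite{RW} gives related fixed
point formulae in complex cobordism, and hence in $K$-theory. Applying
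$t\,d/dt$ to the pole-free function $1/(t-1)-a/(t^a-1)$ is a classical way to
study Bernoulli numbers. It goes back to Euler, and Katz \cite{katz} uses it for
the Kummer congruences. What we add is that the fixed point data itself supplies
a function of this kind, to which the method can be applied directly.

Section \ref{sec-def} fixes the definitions. In Section \ref{sec-fpd} we choose
the integers $a_i$ and write down the two fixed point formulae. Theorem
\ref{thm-main} is proved in Section \ref{sec-proof}, using one elementary lemma
(Lemma \ref{lem-key}) whose proof occupies Section \ref{sec-lemma}.

\begin{notation}
Bernoulli numbers are given by $z/(\exp z-1)=\sum_{j\geq 0}B_jz^j/j!$, in
agreement with \cite{AK}. For a prime $p$, let $\Zp$ be the ring of rational
numbers with denominator prime to $p$. If $\alpha$ is a power of $p$, then
$x\equiv y\pmod{\alpha}$ means $x-y\in\alpha\Zp$; for integers this is the usual
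congruence. For $a\in\Z$ we put
\[
\nu_a=\frac{t^a-1}{t-1}\in\Z[t,t^{-1}],\qquad\text{so that }\nu_a(1)=a.
\]
\end{notation}

\section{Definitions}\label{sec-def}
Let $\pi:E\to B$ be an oriented surface bundle of genus $g$, and let
$e\in H^2(E;\Z)$ be the Euler class of its vertical tangent bundle. Integration
along the fiber gives the \emph{Morita-Mumford class} $e_m=\pi_!(e^{m+1})$.
After a choice of complex structures on the fibers, the holomorphic $1$-forms on
the fibers form the Hodge bundle over $B$. The \emph{Newton class} $s_m$ is the
sum of the $m$-th powers of the Chern roots of this bundle. The universal
surface bundle over $B\Gamma_g$ yields $e_m,s_m\in H^{2m}(\Gamma_g;\Z)$. These
are the classes of \cite{AK}, with the same signs; the equivalent description of
$s_m$ through $\Gamma_g\to Sp(2g,\R)$ is recalled in \cite[Section 2]{AK}.

Suppose that $G=\lgr$ has finite order $n$. By Nielsen's theorem \cite{nielsen},
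the inclusion $G\subset\Gamma_g$ comes from a holomorphic action of $G$ on a
compact Riemann surface $M$ of genus $g$. Hence $e_m(\gamma)$ and $s_m(\gamma)$
are the classes of the bundle
\[
\pi:E=EG\times_GM\to BG.
\]
Its vertical tangent bundle is $EG\times_GTM$. Its Hodge bundle is associated
with the representation $\omega=H^0(M,\Omega^1_M)$, on which $h\in G$ acts by
$(h^{-1})^*$.

Let $\rho:G\to U(1)$ be any faithful character and put $u=c_1(\rho)$. Then
$H^*(G;\Z)=\Z[u]/(nu)$. If $\omega=\bigoplus_{j=0}^{n-1}n_j\rho^j$, then
\begin{equation}\label{eq-newton}
s_m(\gamma)=\sum_{j=0}^{n-1}n_jj^mu^m\qquad(m\geq 1),
\end{equation}
because $c_1(\rho^j)=ju$.

\section{Fixed point data}\label{sec-fpd}
In this section $n>1$ is a power of a prime $p$. Let $x_1,\dots,x_q\in M$
represent the non-free orbits of $G$, where $q=0$ is allowed. Let $G_i$ be the
stabilizer of $x_i$, let $\alpha_i>1$ be its order, and let $d_i=n/\alpha_i$ be
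the length of the orbit. The group $G_i$ acts on $T_{x_i}M$ by a faithful
character $\tau_i$.

\begin{pro}\label{pro-lift}
There are a faithful character $\rho$ of $G$ and integers $a_1,\dots,a_q$ prime
to $p$ such that $\tau_i=\rho^{a_i}|_{G_i}$ for all $i$ and
\begin{equation}\label{eq-residue}
\sum_{i=1}^q\frac{d_i}{a_i}=0\quad\text{in }\Q.
\end{equation}
\end{pro}

\begin{proof}
We may assume $q\geq 1$. Take any faithful character $\rho_0$ of $G$, and write
$\rho_0|_{G_i}=\tau_i^{\beta_i}$. The integer $\beta_i$ is determined modulo
$\alpha_i$, and every choice of it is prime to $p$. Let $\gamma_i\in G_i$ be the
element that rotates $T_{x_i}M$ through $2\pi/\alpha_i$. It is the monodromy of
$M\to M/G$ along a small loop around the image of $x_i$. These loops add up to
zero in the homology of the complement of the branch points, so
$\gamma_1\cdots\gamma_q=1$. Applying $\rho_0$ gives
$\sum_i\beta_i/\alpha_i\in\Z$. After changing $\beta_1$ by a multiple of
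$\alpha_1$ this sum is zero, that is, $\sum_id_i\beta_i=0$.

Put $L=\beta_1\cdots\beta_q$ and $a_i=L/\beta_i$. Then \eqref{eq-residue} holds.
As $L$ is prime to $p$, there is a faithful character $\rho$ with
$\rho^L=\rho_0$. On $G_i$ we have $(\rho^{a_i})^{\beta_i}=\tau_i^{\beta_i}$, and
hence $\rho^{a_i}=\tau_i$.
\end{proof}

We fix such $\rho$ and $a_i$, and use this $\rho$ to define $u$ and the $n_j$.

\begin{pro}[\cite{KU,AKU}]\label{pro-MM}
For $m\geq 1$ we have $e_m(\gamma)=\sum_{i=1}^qd_ia_i^mu^m$.
\end{pro}

\begin{proof}
Pull back a nonzero meromorphic $1$-form from $M/G$ and take its reciprocal. This
is a $G$-invariant meromorphic section of $TM$. Near a point $x$ with stabilizer
$G_x$ the quotient map has the form $z\mapsto z^{|G_x|}$, so the order $r_x$ of
the section at $x$ is congruent to $1$ modulo $|G_x|$. The Euler class is dual to
the divisor of the section. Thus $e=\sum_xr_x(\iota_x)_!(1)$, where $x$ runs over
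orbit representatives and $\iota_x$ is the inclusion of
$EG\times_G(G\cdot x)=BG_x$ in $E$. By the projection formula,
\[
e_m(\gamma)=\pi_!(e\cdot e^m)=\sum_xr_x\,(\pi\iota_x)_!(\iota_x^*e^m),
\]
and $(\pi\iota_x)_!$ is the transfer from $G_x$ to $G$. Since $|G_x|$ kills
$H^{2m}(G_x;\Z)$, the free orbits contribute nothing and each $r_{x_i}$ can be
replaced by $1$. Finally, $\iota_{x_i}^*e^m=c_1(\tau_i)^m$ is the restriction of
$a_i^mu^m$ to $G_i$, so its transfer is $d_ia_i^mu^m$.
\end{proof}

The Eichler trace formula \cite[V.2.9]{FK} states that, for $h\in G$ with
$h\neq 1$,
\[
\operatorname{tr}(h\,|\,\omega)=1+\sum_{hx=x}\frac{1}{\lambda_x-1},
\]
where $\lambda_x$ is the scalar by which $h$ acts on $T_xM$. In our notation it
reads as follows.

\begin{pro}\label{pro-trace}
The polynomial $\chi=\sum_{j=0}^{n-1}n_jt^j$ and the rational function
\[
F=1+\sum_{i=1}^q\frac{t^n-1}{t^{\alpha_i}-1}\cdot\frac{1}{t^{a_i}-1}
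\]
take the same value at every $n$-th root of unity $\zeta\neq 1$.
\end{pro}

\begin{proof}
Write $\zeta=\rho(h)$, so that $\chi(\zeta)=\operatorname{tr}(h\,|\,\omega)$. Note
that $\zeta^{a_i}\neq 1$. If $\zeta^{\alpha_i}=1$, then $h$ fixes all $d_i$ points
of the orbit of $x_i$, each with $\lambda_x=\zeta^{a_i}$. Otherwise it fixes none
of them. The polynomial $(t^n-1)/(t^{\alpha_i}-1)$ takes the value $d_i$ at
$\zeta$ in the first case and $0$ in the second.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}
Fix a prime $p$ and put $m=2k-1$. We work in the ring
\[
R=\{f_1/f_2\ |\ f_1,f_2\in\Z[t],\ p\nmid f_2(1)\}\subset\Q(t).
\]
If $a$ is prime to $p$, then $\nu_a$ is a unit of $R$. An element of $R$ that
vanishes at $1$ lies in $(t-1)R$, and one that vanishes at all $n$-th roots of
unity other than $1$ lies in $\nu_nR$. Indeed, its numerator is then divisible
in $\Z[t]$ by the monic polynomial $t-1$ or $\nu_n$, respectively.

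The derivation $\partial=t\,d/dt$ preserves $R$, so we have a $\Zp$-linear map
\[
\sigma:R\to\Zp,\qquad\sigma(f)=(\partial^mf)(1).
\]
Equivalently, $\sigma(f)$ is the coefficient of $z^m/m!$ in $f(\exp z)$. In
particular $\sigma(t^j)=j^m$. The following lemma, proved in the next section,
disposes of all the error terms.

\begin{lem}\label{lem-key}
Let $\alpha>1$ and $d\geq 1$ be powers of $p$, and put
\[
\delta_{\alpha,d}=\frac{1}{t-1}\left(\frac{t^{\alpha d}-1}{t^\alpha-1}-d\right)
\in\Z[t].
\]
Then, for every $f\in R$,
\begin{enumerate}
\item[(a)] $2\sigma(\nu_\alpha f)\equiv 0\pmod{\alpha}$,
\item[(b)] $12\sigma(\delta_{\alpha,d}f)\equiv 0\pmod{\alpha d}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\lgr$ is trivial or infinite, then $H^{4k-2}(\lgr;\Z)=0$. A cohomology class
of positive degree of a finite group vanishes if it vanishes on all Sylow
subgroups. So we may assume that the order $n>1$ of $\gamma$ is a power of $p$,
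and use the notation of Section \ref{sec-fpd}.

Put $P=\sum_id_i/(t^{a_i}-1)$. The function $(t-1)P=\sum_id_i/\nu_{a_i}$ belongs
to $R$, and it vanishes at $t=1$ by \eqref{eq-residue}. Hence $P\in R$, and so
\[
F=1+P+\sum_{i=1}^q\frac{\delta_{\alpha_i,d_i}}{\nu_{a_i}}\in R.
\]
By Proposition \ref{pro-trace} we have $\chi-F\in\nu_nR$. Since $\sigma(1)=0$,
parts (a) and (b) of Lemma \ref{lem-key} give in turn
\[
12\sigma(\chi)\equiv 12\sigma(F)\equiv 12\sigma(P)\pmod n.
\]
By the definition of the Bernoulli numbers, the coefficient of $z^m/m!$ in
$1/(\exp(az)-1)$ is $a^mB_{2k}/2k$. The last congruence therefore says that
\begin{equation}\label{eq-twelve}
12\sum_{j=0}^{n-1}n_jj^m\equiv 12\,\frac{B_{2k}}{2k}\sum_{i=1}^qd_ia_i^m\pmod n.
\end{equation}
By the von Staudt-Clausen theorem \cite[Chapter 15]{IR}, the denominator of
$B_{2k}$ is the product of the primes $\ell$ with $(\ell-1)\mid 2k$. It is thus
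divisible by $6$, and $D_{2k}'$ is divisible by $12$. Multiplying
\eqref{eq-twelve} by the integer $D_{2k}'/12$, we obtain
\[
D_{2k}'\sum_{j=0}^{n-1}n_jj^m\equiv N_{2k}'\sum_{i=1}^qd_ia_i^m\pmod n.
\]
By \eqref{eq-newton} and Proposition \ref{pro-MM}, this is the theorem.
\end{proof}

\begin{rem}
For an automorphism of order $7$ of the Klein quartic there are three fixed
points, and one can take $(a_1,a_2,a_3)=(-6,-3,2)$, with $\chi=t^3+t^5+t^6$. For
$k=2$ we find $\sigma(\chi)=368$ and $\sigma(P)=47/24$. Both are congruent to $4$
modulo $7$.
\end{rem}

\section{Two elementary congruences}\label{sec-lemma}
It remains to prove Lemma \ref{lem-key}. Since
$\partial(t^\alpha-1)=\alpha t^\alpha$, the derivation $\partial$ preserves the
ideal $I=(\alpha,t^\alpha-1)$ of $R$, and hence each power $I^j$. Evaluation at
$t=1$ maps $I^j$ into $\alpha^j\Zp$. Therefore
\begin{equation}\label{eq-ideal}
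\sigma\bigl((t^\alpha-1)^jf\bigr)\equiv 0\pmod{\alpha^j}
\qquad(f\in R,\ j\geq 1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-key}]
(a) We have $f-f(1)\in(t-1)R$, so $\nu_\alpha f-f(1)\nu_\alpha\in(t^\alpha-1)R$.
By \eqref{eq-ideal} it is enough to treat $f=1$. As $m$ is odd,
\[
2\sigma(\nu_\alpha)=\sum_{j=1}^{\alpha-1}\bigl(j^m+(\alpha-j)^m\bigr)
\equiv 0\pmod{\alpha}.
\]

(b) Expanding $t^{\alpha d}=(1+(t^\alpha-1))^d$ gives
\[
\delta_{\alpha,d}=\sum_{l=2}^d\binom dl(t^\alpha-1)^{l-2}\nu_\alpha .
\]
Since $\binom dl=\frac dl\binom{d-1}{l-1}$, it suffices to show that
\[
\frac{12}{l}\,\sigma\bigl((t^\alpha-1)^{l-2}\nu_\alpha f\bigr)
\equiv 0\pmod{\alpha}\qquad(l\geq 2).
\]
For $l=2$ this follows from (a). For $l\geq 3$ it follows from \eqref{eq-ideal},
because $12\alpha^{l-3}/l\in\Zp$. Indeed, $l=3$ and $l=4$ divide $12$. For
$l\geq 5$ we have $l<2^{l-2}\leq p^{l-2}$, so the $p$-part of $l$ divides
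$p^{l-3}$, which divides $\alpha^{l-3}$.
\end{proof}

\end{document}
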